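# Jumps Accelerate Sparse Drift Estimation: Minimax Rates for High-Dimensional Lévy-driven Ornstein–Uhlenbeck Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the sparse drift matrix of a $d$-dimensional Lévy-driven Ornstein–Uhlenbeck process can be estimated from observations with step $\Delta$ on $[0,T]$. For noise with small-jump index $\beta\in(0,2]$ and tail index $\alpha\in(0,2]$, and under the structural conditions stated below, the minimax entrywise error is
$$\Delta^{1/\beta-1/2}\Big(\frac{\log d}{T}\Big)^{1/\alpha}.$$
This is polynomially smaller than the Gaussian rate for pure jump noise with $\beta<2$ and for heavy tails with $\alpha<2$. A polynomial-time estimator attains the rate once $T$ exceeds $\log d$ times a power of the row sparsity. It needs neither moments nor ergodicity, and it has no discretization bias. For stable-like pure jump noise, even an explosive drift can be recovered from a time interval of fixed length.

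## 1 Introduction

Sparsity makes it possible to estimate models with many more parameters than observations. In continuous time, the benchmark for this theory is the Ornstein–Uhlenbeck (OU) process
$$\mathrm dX_t=-A_0X_t\,\mathrm dt+\mathrm dZ_t,\qquad t\ge0. \tag{1.1}$$
The nonzero entries of $A_0\in\mathbb R^{d\times d}$ describe a network, for instance of banks or neurons. Such systems are exposed to sudden shocks, so it is natural to let $Z$ be a Lévy process with jumps.

Dexheimer and Jeszka [8] recently analyzed Lasso and Slope estimators of an $s$-sparse $A_0$, based on $n$ observations with step $\Delta$ and horizon $T=n\Delta$. Their bound on the squared Frobenius error is of order
$$\frac{s\log(\mathrm ed^2/s)}{T}+\Delta^2\|A_0\|_2^4. \tag{1.2}$$
It requires ergodicity, more than two moments, and a horizon polynomial in $d$. The first term of (1.2) is the minimax rate for Brownian noise. This leaves open the best possible accuracy for a given noise with jumps. The outlook of [8] also raises the problems of heavy-tailed designs and non-ergodic drifts.

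**Main Contributions.** Let $k$ bound the number of nonzero entries in each row of $A_0$, and put
$$\psi_n:=\Delta^{1/\beta-1/2}\Big(\frac{\log d}{T}\Big)^{1/\alpha}.$$

1. We construct a polynomial-time estimator with entrywise error $O(\psi_n)$ and no false positives (Theorem 3.1). The constant does not depend on $k$. It suffices that $T\ge k^{C}\log d$ and $\Delta\le k^{-C}$, so the step need not shrink with $d$ or $T$. Every tail index $\alpha>0$ is allowed, as are cointegrated systems and $s\ll d$.
2. We prove matching lower bounds for each fixed noise in a class containing the stable, normal inverse Gaussian (NIG) and CGMY processes (Theorem 3.2). Thus $\psi_n$ is the minimax rate and the threshold for recovering the network.
3. Under finite variance, the minimax squared Frobenius error is $\Delta^{2/\beta-1}s\log(\mathrm ed^2/s)/T$ (Corollary 3.3). Hence (1.2) is not the minimax rate when $\beta<2$ and $\Delta\to0$.
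4. For stable-like pure jump noise we remove all stability assumptions and let $T\le 1$ (Theorem 3.5). With light tails, $(k\log d)^C$ observations on $[0,1]$ recover the network. With Brownian noise, no number of observations on $[0,1]$ does.

**Related Work.** Sparse OU estimation was studied for Brownian noise in [2, 3, 5, 11], where [3] obtains horizons logarithmic in $d$, and for Lévy noise in [8, 9, 21]. A non-ergodic Gaussian low-rank model is treated in [17]. For heavy-tailed sparse autoregressions see [23, 24]. The bounds in these papers are at best of Gaussian order.

Faster rates are known in fixed dimension. The factor $T^{-1/\alpha}$ appears in [7, 13, 14], and the factor $\Delta^{1/\beta-1/2}$ in [6, 16, 18]. A related gain from infinite-variance covariates is found in [1], in a proportional regime. The fixed-dimensional methods do not directly extend to $d\gg n$. For instance, weighting an observation by the size of the whole state discards the signal, since under heavy tails nearly every observation is extreme in some coordinate. We know of no earlier faster-than-Gaussian minimax theory for sparse drift matrices.

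Our estimator borrows several ideas. That extremes reveal the direction of influence is used in [12]. Robustly aggregating block averages is in the spirit of [19]. Geometrically decreasing thresholds appear in [20], and the linear program (2.2) follows [4, 15].

**Structure.** Section 2 introduces the model and the estimator. The results are stated in Section 3 and proved in Section 4. Section 5 concludes, and Appendix A collects elementary inequalities.

## 2 Preliminaries and Notation

For a matrix $P$, we write $\|P\|_\infty$ for its largest absolute entry, $\|P\|_2$ for its Frobenius norm and $\|P\|_0$ for its number of nonzero entries. The largest $\ell_1$-norms of a row and of a column are $\|P\|_{\rm row}$ and $\|P\|_{\rm col}$. Absolute values and inequalities are understood entrywise.

Let $[x]_R=(x\wedge R)\vee(-R)$ and $\omega(x)=x^2\wedge1$. For a random variable $\xi$, put
$$\|\xi\|_{(\alpha)}=\sup_{\rho>0}\rho\,\big(\mathbb E\,\omega(\xi/\rho)\big)^{1/\alpha}.$$
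This is the $L^2$-norm if $\alpha=2$, and is equivalent to the weak $L^\alpha$ quasi-norm if $\alpha<2$.

We fix an odd $C^2$ function $\chi$ whose restriction to $[0,\infty)$ takes values in $[0,1]$, equals $1$ on $[2,3]$ and vanishes outside $(1,4)$.

### 2.1 Mathematical Model

We observe the solution of (1.1) at $t_i=i\Delta$, $0\le i\le n$, with $X_0$ deterministic. An independent random $X_0$ is handled by conditioning. Fix $\alpha,\beta\in(0,2]$ and $M\ge2$, and let $2\le k\le d$.

Let $\nu$ be the Lévy measure of $Z$, and let $(\mu_j,c_j,\nu_j)$ be the triplet of the coordinate $Z^j$, with truncation at $1$. Put
$$\Phi_j(\rho)=c_j\rho^{-2}+\int\omega(z/\rho)\,\nu_j(\mathrm dz),\qquad \Phi(\rho)=\begin{cases}\rho^{-\beta},&\rho\le1,\\ \rho^{-\alpha},&\rho>1.\end{cases}$$

$(\mathcal Z)$ For all $j$, $|\mu_j|\le M$ and $\Phi_j\le M\Phi$.

Here $\alpha=2$ means finite variance, and $\beta=2$ permits a Gaussian part. We also need enough jumps, in one of two senses.

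$(\mathcal J_2)$ $\alpha=2$, and the matrix $\Gamma_{lj}=\int z_l\chi(z_j)\,\nu(\mathrm dz)$ is invertible with $\|\Gamma^{-1}\|_{\rm col}\le M$.

$(\mathcal J_\alpha)$ $\alpha<2$, $\nu$-almost every $z$ with $\|z\|_\infty>1$ has a single nonzero coordinate, and $\nu_j(2\rho\le|z|\le3\rho)\ge\rho^{-\alpha}/M$ for all $j$ and $\rho\ge M$.

Neither condition requires symmetry or independent coordinates. After a change of units, $(\mathcal J_2)$ holds for i.i.d. square-integrable coordinates with any nonzero Lévy measure. For a subordinated Brownian motion with correlation matrix $\Sigma$, such as the multivariate NIG process, $\Gamma$ is a multiple of $\Sigma$. Under $(\mathcal J_\alpha)$, the Gaussian part and the small jumps may be arbitrarily dependent.

The assumptions on the drift are as follows.

$(\mathcal A_0)$ Each row of $A_0$ has at most $k$ nonzero entries, and $\|A_0\|_{\rm row}\vee\|A_0\|_{\rm col}\le M$.

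$(\mathcal A_1)$ For all $l$ and $t\ge0$,
$$\Big\|\sup_{v\le1}|(A_0\mathrm e^{-tA_0}Z_v)_l|\Big\|_{(\alpha)}\le k^M\mathrm e^{-t/M},\qquad \|A_0\mathrm e^{-tA_0}X_0\|_\infty\le d^M\mathrm e^{-t/M}.$$

Condition $(\mathcal A_1)$ says that the effect of a shock on the *velocity* $A_0X$ dies out. Its effect on $X$ may persist. Up to enlarging $M$, the first bound holds in each of the following cases.

- $\alpha>1$ and $\|A_0\mathrm e^{-tA_0}\|_{\rm row}$ decays exponentially. This covers the diagonally dominant matrices simulated in [8].
- $Z$ is a martingale with covariance bounded in spectral norm, and $A_0\mathrm e^{-tA_0}$ decays exponentially in spectral norm.
- The rows of $A_0\mathrm e^{-tA_0}$ decay exponentially in $\ell_q$, where $q=\alpha/(1+\alpha)$ (see Lemma A.1).

Non-ergodic examples include $A_0=0$ and, more generally, $\left(\begin{smallmatrix}A_{11}&A_{12}\\0&0\end{smallmatrix}\right)$ with $\mathrm e^{-tA_{11}}$ decaying in one of these senses.

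### 2.2 The Estimator

A jump of $X^j$ acts like a randomized intervention: it changes the slope of $X^m$ by $-(A_0)_{mj}$ times the jump size. We therefore compare slopes before and after jumps, and repeat this on the residuals.

Fix integers $p\ge Q\ge1$ and levels $r,L>0$. Put $h=p\Delta$ and $N=\lfloor n/(4p)\rfloor$. For $0\le b<N$, *block* $b$ is the interval $[4bh,4(b+1)h]$. It consists of four *windows* $v=0,1,2,3$ of length $h$, with index sets
$$I_{b,v}=\{(4b+v)p+1,\dots,(4b+v+1)p\}.$$
For a candidate matrix $B$ and $i\in I_{b,2}\cup I_{b,3}$, the differenced residual is
$$Y_i(B)=U_i-\mathrm e^{-\Delta B}U_{i-1},\qquad\text{where }U_i=X_{t_i}-X_{t_i-2h}.$$

Window 2 supplies an instrument. For $x\in\mathbb R^p$ with ordered entries $x_{(1)}\ge\dots\ge x_{(p)}$, let
$$w(x)=\sum_{v=1}^Q\Big[\chi\Big(\frac{x_{(v)}\vee0}{r}\Big)-\chi\Big(\frac{(-x)_{(v)}\vee0}{r}\Big)\Big].$$
The function $w$ is odd, bounded by $Q$, and $2Q\|\chi'\|_\infty/r$-Lipschitz in the maximum norm. It equals $\sum_i\chi(x_i/r)$ if at most $Q$ of the $|x_i|$ exceed $r$. Put $w_b^j(B)=w\big((Y_i^j(B))_{i\in I_{b,2}}\big)$.

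Window 3 supplies a response. Given the current accuracy $\epsilon$, let $\sigma=\sqrt p\,\Delta\epsilon L$ and
$$g_b^m(B)=\tanh\Big(\frac1{\sqrt p}\sum_{i\in I_{b,3}}\tanh\frac{Y_i^m(B)}{\sigma}\Big).$$
We estimate the error $V=A_0-B$ by
$$\hat V(B,\epsilon)=-\frac{\epsilon L}{N}\,S\,\Omega,\qquad S_{mj}=\sum_b g_b^m(B)\,w_b^j(B). \tag{2.1}$$

Let $\kappa_0=1/(32M^2)$. Under $(\mathcal J_\alpha)$ we take $\Omega=r^{\alpha-1}I/(8Mh)$. Under $(\mathcal J_2)$, column $j$ of $\Omega$ solves
$$\min\|x\|_1\quad\text{subject to}\quad\|\hat Hx-e_j\|_\infty\le\frac{\kappa_0}{8k},\qquad \hat H_{lj}=\frac1{Np}\sum_bw_b^j(0)\sum_{i\in I_{b,3}}[U^l_{i-1}]_R, \tag{2.2}$$
and is zero if the program is infeasible.

Let $\operatorname{soft}(x,\lambda)=\operatorname{sign}(x)(|x|-\lambda)_+$. Starting from $B_0=0$, iterate entrywise
$$B_{\ell+1}=B_\ell+\Big[\operatorname{soft}\big(\hat V(B_\ell,\epsilon_\ell),\kappa_0\epsilon_\ell/4\big)\Big]_{\epsilon_\ell},\qquad \epsilon_\ell=M(1-\kappa_0/2)^\ell. \tag{2.3}$$
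The estimator $\hat A$ is the first $B_\ell$ with
$$\epsilon_\ell\le\epsilon_\star:=C_0\,\Delta^{1/\beta-1/2}/(\sqrt h\,L).$$

Except in Theorem 3.5, we take $p=\lfloor h_0/\Delta\rfloor$ and

- under $(\mathcal J_2)$: $r=1$, $L=c_\star\sqrt{T/\log d}$, $Q=\lceil k^{C_1}\rceil$ and $R=k^{C_2}$;
- under $(\mathcal J_\alpha)$: $r=c_\star(T/\log d)^{1/\alpha}$, $L=r/h_0$ and $Q=1$.

The constants $h_0,c_\star,C_1,C_2$ depend only on $\alpha$ and $M$, while $C_0$ also depends on $\beta$. They are fixed in Section 4. The computation takes $O(\log n)$ iterations and at most $d$ linear programs.

## 3 Main Results

**Theorem 3.1.** *Assume $(\mathcal Z)$, $(\mathcal A_0)$, $(\mathcal A_1)$, and either $(\mathcal J_2)$ or $(\mathcal J_\alpha)$. There is a constant $C_\star$, depending only on $\alpha,\beta,M$, such that the following holds. If*
$$\Delta\le k^{-C_\star}\qquad\text{and}\qquad T\ge k^{C_\star}\log d, \tag{3.1}$$
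*then with probability at least $1-C_\star d^{-2}\log n$, every entry of $\hat A$ lies between $0$ and the corresponding entry of $A_0$, and*
$$\|\hat A-A_0\|_\infty\le C_\star\psi_n,\qquad \|\hat A-A_0\|_2^2\le C_\star^2\,\|A_0\|_0\,\psi_n^2.$$
*In particular, $\hat A$ recovers the signed support of $A_0$ if all nonzero entries exceed $C_\star\psi_n$ in modulus.*

The lower bound holds for a fixed noise whose law is known to the statistician. It uses the following condition.

$(\mathcal L)$ The coordinates of $Z$ are i.i.d. and satisfy $(\mathcal Z)$. Moreover, $Z^1$ is the sum of a subordinated Brownian motion $W_{\varsigma_t}$ and an independent Lévy process, where $-\log\mathbb E\,\mathrm e^{-\lambda\varsigma_1}\ge c\lambda^{\beta/2}$ for some $c>0$ and all $\lambda\ge1$.

For $\beta=2$, such a decomposition exists if there is a Gaussian part. For $\beta<2$, it exists if the Lévy density is at least $c|z|^{-1-\beta}\mathrm e^{-z^2/4}$: take $\varsigma$ with Lévy density $c'x^{-1-\beta/2}\mathbb 1_{\{x\le1\}}$.

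**Theorem 3.2.** *Assume $(\mathcal L)$, $X_0=0$ and $\Delta\le1$. Let $\mathcal A$ be the set of stable matrices satisfying $(\mathcal A_0)$ and $(\mathcal A_1)$. There are constants $c,d_0,M_0>0$, depending only on the law of $Z^1$ and on $\alpha,\beta$, such that the following holds for $M\ge M_0$, $d\ge d_0$ and every estimator $\tilde A$.*

*a) If $\alpha=2$ or $T\ge\log d$, then*
$$\sup_{A_0\in\mathcal A}\mathbb P\big(\|\tilde A-A_0\|_\infty\ge c(\psi_n\wedge1)\big)\ge\tfrac12.$$
*Likewise, every support estimator fails with probability at least $1/2$ for some $A_0\in\mathcal A$ whose nonzero entries are all at least $c(\psi_n\wedge1)$.*

*b) If $\alpha=2$ and $k\le\sqrt d$, then*
$$\sup_{A_0\in\mathcal A}\mathbb P\big(\|\tilde A-A_0\|_2^2\ge c\,kd\,(\psi_n\wedge k^{-1})^2\big)\ge\tfrac12.$$

Under (3.1) with $C_\star\ge2$ we have $\psi_n\le1/k$, so the two theorems match.

**Corollary 3.3.** *Under the assumptions of both theorems, and for $n\le\mathrm e^d$, the minimax rate over $\mathcal A$ in $\|\cdot\|_\infty$ and the threshold for support recovery are both of order $\psi_n$. If $\alpha=2$, $k\le\sqrt d$ and $s=kd$, the minimax rate in $\|\cdot\|_2^2$ is*
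$$\Delta^{2/\beta-1}\,\frac{s\log(\mathrm ed^2/s)}{T}.$$

| Coordinates of $Z$ | $(\beta,\alpha)$ | Minimax entrywise error |
|---|---|---|
| Brownian motion plus finite-variance jumps | $(2,2)$ | $\sqrt{\log d/T}$ |
| NIG | $(1,2)$ | $\sqrt{\Delta\log d/T}$ |
| CGMY with index $Y\in(0,2)$ | $(Y,2)$ | $\Delta^{1/Y-1/2}\sqrt{\log d/T}$ |
| Brownian motion plus symmetric $\alpha$-stable | $(2,\alpha)$ | $(\log d/T)^{1/\alpha}$ |
| Symmetric $\alpha$-stable | $(\alpha,\alpha)$ | $\Delta^{1/\alpha-1/2}(\log d/T)^{1/\alpha}$ |

*Table 1: Examples with i.i.d. coordinates.*

**Remark 3.4.**

a) Small jumps determine the noise in the response, and large jumps determine the size of the design. This explains the two factors of $\psi_n$.

b) The index $\beta$ enters only through the stopping rule. Step $\ell$ changes each entry by at most $\epsilon_\ell$. Hence all later iterates also have entrywise error $O(\psi_n)$, and this bound is attainable without knowing $\beta$.

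c) Theorem 3.1 does not contain the results of [8]. These allow purely Brownian noise and need only overall sparsity, without bounds on rows and columns.

The last result drops $(\mathcal A_1)$ altogether.

**Theorem 3.5.** *Assume $(\mathcal Z)$ with $\beta<2$, $(\mathcal A_0)$ and $T\le1$. Suppose that the coordinates of $Z$ are independent and that $\nu_j(2\rho\le|z|\le3\rho)\ge\rho^{-\beta}/M$ for all $j$ and $\rho\le1/M$. Let $z_\star\ge1\vee\|X_0\|_\infty$ and $K=kz_\star\log(\mathrm ed)/T$. For a suitable tuning, $\hat A$ has no false positives and*
$$\|\hat A-A_0\|_\infty\le K^{C_\star}\Delta^{1/\beta-1/2}$$
*with probability at least $1-C_\star d^{-2}\log n-\mathbb P(\sup_{t\le T}\|Z_t\|_\infty>z_\star)$. Here $C_\star$ depends only on $\alpha,\beta,M$.*

If the $\nu_j$ have uniformly exponential tails and $X_0=0$, one can take $z_\star=C\log d$. Then $(k\log d)^C$ observations on $[0,1]$ identify all entries of constant size, for any drift satisfying $(\mathcal A_0)$. By Theorem 3.2 a), the power of $\Delta$ is optimal, and for Brownian noise the error stays bounded away from zero whenever $T\le\log d$.

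## 4 Proof of the Main Results

Write $A=A_0$. Constants $C$ may change from line to line and may depend on $\alpha,M,\chi$ and $h_0$. Since $k\ge2$, they can be absorbed into powers $k^C$. Throughout the upper bounds we assume $(\mathcal Z)$, $(\mathcal A_0)$, $h\le1/4$, and $\Delta\le k^{-C_\star}$ with $C_\star$ large.

"With high probability" (w.h.p.) means with probability at least $1-d^{-10}$. In each iteration we use $O(d^3)$ such events, and none of them depends on $B$.

Let $\mathcal B(\epsilon)$ be the set of matrices $B$ that lie entrywise between $0$ and $A$ and satisfy $\|A-B\|_\infty\le\epsilon$. Let $\mathcal E(\epsilon)$ be the event that for all $B\in\mathcal B(\epsilon)$ and all $m,j$, with $V=A-B$,
$$|\hat V_{mj}(B,\epsilon)-\kappa_{mj}V_{mj}|\le\kappa_0\epsilon/4\quad\text{for some }\kappa_{mj}\in[\kappa_0,1].$$

**Lemma 4.1.** *On $\mathcal E(\epsilon)$, the update (2.3) maps $\mathcal B(\epsilon)$ into $\mathcal B((1-\kappa_0/2)\epsilon)$.*

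*Proof.* Suppose $V_{mj}\ge0$; the other case is symmetric. The thresholded value lies in $[0,V_{mj}]$, so clipping has no effect. It is also at least $\kappa_0V_{mj}-\kappa_0\epsilon/2$. Hence the new error lies in $[0,(1-\kappa_0/2)\epsilon]$. ∎

Since $0\in\mathcal B(M)$, it remains to show that $\mathcal E(\epsilon)$ is likely for each fixed $\epsilon\in(\epsilon_\star,M]$.

### 4.1 Discretization Error

Let $\xi_i=\int_{t_{i-1}}^{t_i}\mathrm e^{-(t_i-u)A}\,\mathrm dZ_u$. Then $\eta_i:=Y_i(A)=\xi_i-\xi_{i-2p}$ is symmetric. Let $\eta_i^0$ be the same difference formed from the plain increments of $Z$.

Let $\mathbb 1_A$ be the $0$–$1$ support matrix of $A$, and put
$$G=\mathrm e^{\Delta|A|},\qquad P=I+\mathbb 1_A+|A|G+|A|G\,\mathbb 1_AG+\mathbb 1_A|A|G.$$
Then $\|P\|_{\rm row}\le Ck$. Write $\operatorname{osc}_b(x)$ for the vector of coordinatewise oscillations of a path $x$ over block $b$, and define
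$$y_b=P\operatorname{osc}_b(X).$$

**Lemma 4.2.** *Let $B\in\mathcal B(\epsilon)$, $D=\mathrm e^{-\Delta A}-\mathrm e^{-\Delta B}$ and $i\in I_{b,2}\cup I_{b,3}$. Then $Y_i(B)=\eta_i+DU_{i-1}$, and*
$$|D|\le\Delta\epsilon P,\qquad|D+\Delta V|\le\Delta^2\epsilon P,\qquad\|D+\Delta V\|_\infty\le C\Delta^2\epsilon,\qquad|Y_i(B)-\eta_i^0|\le2\Delta y_b.$$

*Proof.* The identity follows from $U_i=\mathrm e^{-\Delta A}U_{i-1}+\eta_i$. Next,
$$D=-\int_0^\Delta\mathrm e^{-(\Delta-u)B}V\mathrm e^{-uA}\,\mathrm du.$$
As $|B|\le|A|$, $|V|\le\epsilon\mathbb 1_A$ and $G-I\le\Delta|A|G$, this gives
$$|D+\Delta V|\le\Delta^2\epsilon\,\big(|A|G\,\mathbb 1_AG+\mathbb 1_A|A|G\big).$$
The entries of the last matrix are at most $\||A|G\|_{\rm row}\|G\|_{\rm col}+\||A|G\|_{\rm col}\le C$. This proves the first three bounds. The fourth follows from
$$Y_i(B)-\eta_i^0=(I-\mathrm e^{-\Delta B})U_{i-1}-\int_{t_{i-1}}^{t_i}A(X_u-X_{u-2h})\,\mathrm du.\qquad∎$$

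**Lemma 4.3.** *For all $\rho>0$, $\mathbb E\,\omega(\eta_i^m/\rho)\le C\Delta\Phi(\rho)$. If $\alpha=2$, then also $\|\eta_i^m\|_{L^2}\le C\Delta^{1/2}$ and $\|\eta_i^m-\eta_i^{0,m}\|_{L^2}\le C\Delta^{3/2}$.*

*Proof.* Integration by parts gives $|\eta_i^m-\eta_i^{0,m}|\le\sum_la_l\zeta_l$. Here $(a_l)$ is row $m$ of $\Delta|A|G$, and $\zeta_l$ is the supremum over one step of the modulus of the symmetrized $l$-th noise coordinate.

By Lemma A.1 c), $\mathbb E\,\omega(\zeta_l/\rho)\le C\Delta\Phi(\rho)$, and the same bound holds for $\eta_i^{0,m}$. This yields the $L^2$ bounds, since $\sum_la_l\le C\Delta$.

For general $\alpha$, let $q'=\min(\alpha,\beta,1)/2$. Lemma A.1 b) gives $\sum_la_l^{q'}\le1$. Applying Lemma A.1 a) with weights $\sqrt{a_l}$, we obtain
$$\mathbb E\,\omega\Big(\sum_l\frac{a_l\zeta_l}\rho\Big)\le C\Delta\sum_l\Phi\big(\rho/\sqrt{a_l}\big)\le C\Delta\Phi(\rho)\sum_la_l^{q'}.\qquad∎$$

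The condition $\epsilon>\epsilon_\star$ means $\sigma>C_0\Delta^{1/\beta}$. We fix $C_0$ so large that it implies $\mathbb E\,\omega(\eta_i^m/\sigma)\le1/4$.

**Lemma 4.4.** *Let $\epsilon>\epsilon_\star$. There are exchangeable weights $\pi_i^m\ge0$, $i\in I_{b,3}$, which depend only on the noise in windows 1 and 3 of block $b$ and satisfy*
$$\sum_i\pi_i^m\le1,\qquad\bar\pi_m:=\mathbb E\sum_i\pi_i^m\ge\tfrac12.$$
*For $B\in\mathcal B(\epsilon)$, put $u_i=(DU_{i-1})_m/(\Delta\epsilon L)$ and $\bar u=\max_{i\in I_{b,3}}|u_i|$. Then $\bar u\le y_b^m/L$ and*
$$|g_b^m(B)-g_b^m(A)|\le\bar u,\qquad\Big|g_b^m(B)-g_b^m(A)-\sum_i\pi_i^mu_i\Big|\le\bar u^2.$$

*Proof.* Write $Y_i^m(B)/\sigma=x_i+u_i/\sqrt p$ with $x_i=\eta_i^m/\sigma$, and let $\bar x=p^{-1/2}\sum_i\tanh x_i$. Take
$$\pi_i^m=\tanh'(\bar x)\tanh'(x_i)/p.$$
The inequalities follow from two Taylor expansions, because $|\tanh'|\le1$ and $|\tanh''|\le1$.

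Since $\tanh'=1-\tanh^2$, we have $\sum_i\pi_i^m\ge1-\bar x^2-p^{-1}\sum_i\tanh^2x_i$. The $x_i$ are i.i.d. and symmetric, so the right side has mean at least $1-2\,\mathbb E\,\omega(x_i)\ge1/2$. ∎

### 4.2 Concentration of the Increments

On block $b$, write $X=x^-+x^+$, where $x^-_u=\mathrm e^{-(u-4bh)A}X_{4bh}$. Put $y_b^\pm=P\operatorname{osc}_b(x^\pm)$, so that $y_b\le y_b^-+y_b^+$. The vector $y_b^-$ is determined by the past of block $b$, and $y_b^+$ by the noise within it.

The next bound takes the place of mixing and covariance concentration.

**Proposition 4.5.** *Assume $(\mathcal A_1)$ and $h\in[h_0/2,h_0]$. For every $m$, $\|y_b^{+,m}\|_{(\alpha)}\le k^C$. For every fixed $\rho\ge1$, w.h.p.*
$$\sum_b\omega\big((y_b^{-,m}+y_b^{+,m})/\rho\big)\le k^CN\rho^{-\alpha}+C\log d.$$

*Proof.* Let $q=\alpha/(1+\alpha)$ and $\lambda=2h/M$. For $v\ge0$, define the vector
$$\zeta_{b,v}=\sup_{u\in\text{block }b+v}\Big|\int_{4bh}^{u\wedge4(b+1)h}A\mathrm e^{-(u-t)A}\,\mathrm dZ_t\Big|.$$
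We first claim that $\|\zeta_{b,v}^l\|_{(\alpha)}\le k^C\mathrm e^{-2\lambda v}$.

Cut each block into at most $k^C$ cells of equal length $\tau$, with $k(\tau M)^q\le1/2$. Let $u$ range over a cell starting at $u'$, and consider the contribution of a cell starting at $t'\le u'$. With $Z'_t=A\mathrm e^{-(u'-t')A}(Z_t-Z_{t'})$, this contribution is
$$\int\mathrm e^{-(u-u'-t+t')A}\,\mathrm dZ'_t,\qquad\text{where }|u-u'-t+t'|\le\tau.$$
By integration by parts it is bounded by $(I+\tau|A|)\mathrm e^{\tau|A|}\sup_t|Z'_t|$, the supremum being over the cell. Now $(\mathcal A_1)$, the bound $u'-t'\ge4h(v-1)$ and Lemma A.1 a), b) prove the claim after summing over pairs of cells.

It follows from Lemma A.1 that the i.i.d. variables
$$\Xi_b=\Big(P\Big(\operatorname{osc}_b(Z)+\sum_{v\ge0}\mathrm e^{\lambda v}\zeta_{b,v}\Big)\Big)_m$$
satisfy $\|\Xi_b\|_{(\alpha)}\le k^C$. Integrating (1.1) over a block, whose length is at most $1$, gives $y_b^{+,m}\le\Xi_b$ and
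$$y_b^{-,m}+y_b^{+,m}\le\sum_{b'\le b}\mathrm e^{-\lambda(b-b')}\Xi_{b'}+Ckd^M\mathrm e^{-\lambda b}.$$
Apply Lemma A.1 a) with weights proportional to $\mathrm e^{-\lambda(b-b')/2}$, and use $\sum_{v\ge0}\omega(C\mathrm e^{-\lambda v/2}x)\le C\log(1+x^2)$. The sum in the proposition is then at most
$$C\sum_b\log(1+\Xi_b^2/\rho^2)+C\log d.$$

Finally, $(1+x^2)^{\alpha/4}\le1+x^2\wedge|x|^{\alpha/2}$. Integrating the tail of $\Xi_b$ therefore gives
$$\mathbb E\,(1+\Xi_b^2/\rho^2)^{\alpha/4}\le1+k^C\rho^{-\alpha}.$$
Markov's inequality for the product over $b$ completes the proof. ∎

### 4.3 Stochastic Error

#### 4.3.1 Finite Variance

**Proposition 4.6.** *Assume $(\mathcal A_1)$, $(\mathcal J_2)$ and (3.1). For suitable $h_0,c_\star,C_1,C_2$ and every $\epsilon\in(\epsilon_\star,M]$, we have $\mathbb P(\mathcal E(\epsilon))\ge1-Cd^{-2}$.*

*Proof.* Choose $h_0$ with $3(\mathrm e^{4h_0M}-1)\le1/2$. The constants $C$ below do not depend on $c_\star\le1$, $Q$ or $R$. We have $\sqrt{N\log d}\le Cc_\star N/L$. Put
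$$\gamma=k^C\big(1/Q+Q/R+QR\sqrt\Delta+QR/L\big).$$
By choosing $C_1$, then $C_2$, then $C_\star$, we can make $k\gamma$ as small as we like and ensure $kR\le L$ and $Q\le p$.

Proposition 4.5 with $\rho=L$ gives, w.h.p. for each $m$,
$$\sum_b\big((y_b^{-,m}+y_b^{+,m})\wedge L\big)^2\le k^CN. \tag{4.1}$$

Write $\bar w_b^j=w_b^j(A)$. This variable is symmetric and depends only on the noise in windows 0 and 2. It is bounded by $N_b=\#\{i\in I_{b,2}:|\eta_i^j|>1\}$, a binomial variable with mean at most $C$. By Lemma 4.2,
$$|w_b^j(B)-\bar w_b^j|\le CQ\,(1\wedge\Delta\epsilon y_b^j),\qquad B\in\mathcal B(\epsilon). \tag{4.2}$$

*Step 1: the Jacobian.* Let $F=\mathrm e^{-\Delta A}$ and define
$$\bar F=\frac1{p^2}\sum_{i\in I_{b,3}}\sum_{i'\in I_{b,2}}\big(2F^{i-1-i'}-F^{i-1-i'+2p}\big),\qquad H=h\bar F\Gamma.$$
By the choice of $h_0$, the row and column norms of $\bar F-I$ are at most $1/2$. Hence $\|H^{-1}\|_{\rm col}\le2M/h$. Define also
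$$H^m_{lj}=\frac1N\sum_b\bar w_b^j\sum_{i\in I_{b,3}}\pi_i^m[U^l_{i-1}]_R.$$
We claim that, outside an event of probability $Cd^{-2}$,
$$\max_m\|H^m-\bar\pi_mH\|_\infty+\|\hat H-H\|_\infty\le\gamma. \tag{4.3}$$

By Azuma's inequality, each summand of $H^m_{lj}$ may be replaced by its conditional mean given the past of the block, at a total cost of $CQR/L$. By (4.1), at most $k^CN/R^2$ blocks have $y_b^{-,l}>R/2$. These cost $k^CQ/R$.

In any other block, write $U_{i-1}=f_i^-+f_i^+$ according to $X=x^-+x^+$. Then
$$\big|U^l_{i-1}-[U^l_{i-1}]_R\big|\le(y_b^{+,l})^2/R,$$
so removing the clipping costs $k^CQ/R$. The weights $\pi_i^m$ and the noise in windows 1 and 3 are independent of the noise in windows 0 and 2, and $\bar w_b^j$ is centered. The conditional mean thus becomes
$$\bar\pi_m\,p^{-1}\sum_i\mathbb E\big[f_i^{+,l}\bar w_b^j\big].$$
Replacing $\bar w_b^j$ by $\sum_{i'\in I_{b,2}}\chi(\eta_{i'}^j)$ costs $k^C\|N_b\mathbb 1_{\{N_b>Q\}}\|_{L^2}\le k^C/Q$.

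Put $\Gamma_\Delta=(2\Delta)^{-1}\mathbb E[\eta_{i'}\chi(\eta_{i'})^\top]$, with $\chi$ applied entrywise. By antisymmetry,
$$\mathbb E[\xi_{i'}\chi(\eta_{i'})^\top]=-\mathbb E[\xi_{i'-2p}\chi(\eta_{i'})^\top]=\Delta\Gamma_\Delta.$$
In $f_i^+$, the coefficient of $\xi_{i'}$ is $F^{i-1-i'}$, and that of $\xi_{i'-2p}$ is $F^{i-1-i'+2p}-F^{i-1-i'}$. The resulting mean is therefore $\bar\pi_m(h\bar F\Gamma_\Delta)_{lj}$.

It remains to compare $\Gamma_\Delta$ with $\Gamma$. By Lemma 4.3, replacing $\eta$ by $\eta^0$ changes each entry of $\Gamma_\Delta$ by $O(\Delta)$. Let $\Sigma$ be the Gaussian covariance of $Z$, and let $\tilde\nu$ be the sum of $\nu$ and its reflection. Gaussian integration by parts and Mecke's formula give
$$\mathbb E[\eta^{0,l}\chi(\eta^{0,j})]=2\Delta\Sigma_{lj}\,\mathbb E\chi'(\eta^{0,j})+\Delta\int z_l\,\mathbb E\big[\chi(\eta^{0,j}+z_j)-\chi(\eta^{0,j})\big]\,\tilde\nu(\mathrm dz).$$
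Since $|\chi'(x)|\le C|x|$ and $|\chi(x+z)-\chi(x)-\chi(z)|\le C|xz|$, this equals $2\Delta\Gamma_{lj}+O(\Delta^{3/2})$. This proves the bound on $H^m$.

For $\hat H$, replace $w_b^j(0)$ by $\bar w_b^j$. By (4.1) and (4.2) this costs $k^CQR(\Delta+L^{-2})$. Then repeat the argument with weights $1/p$. This proves (4.3).

*Step 2: expansion of the score.* Fix $m,j$ and suppress these indices. Split
$$S_{mj}=\sum_b\bar w_bg_b(A)+\sum_b\big(w_b(B)-\bar w_b\big)g_b(B)+\sum_b\bar w_b\big(g_b(B)-g_b(A)\big).$$

The first sum has independent centered terms with bounded variance. By Bernstein's inequality, w.h.p. it is at most $C\sqrt{N\log d}+CQ\log d\le C(c_\star+\gamma)N/L$ in modulus.

Put $\bar y_b=y_b^m+y_b^j$, and call a block *good* if $\bar y_b\le L$. By (4.1), at most $k^CN/L^2$ blocks are not good. Each of them contributes $O(Q)$ to the remaining two sums, and also to $N(VH^m)_{mj}/(\epsilon L)$, because $kR\le L$. Their total contribution is $O(\gamma N/L)$. Over the good blocks, $\sum\bar y_b^2\le k^CN$.

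By Lemma 4.3, $\mathbb Eg_b(A)^2\le\mathbb E(\eta_i^m)^2/\sigma^2\le C/(\epsilon L)^2$. Lemma A.1 d) and $\epsilon\le M$ then give $\sum_bg_b(A)^2\le CN/(\epsilon L)^2$ w.h.p. By (4.2), Lemma 4.4 and Cauchy–Schwarz, the good part of the second sum is at most
$$CQ\Delta\epsilon\sum_{b\text{ good}}\bar y_b\big(|g_b(A)|+\bar y_b/L\big)\le k^CQ\Delta N/L.$$

For the third sum, Lemma 4.2 and $P\ge\mathbb 1_A$ give
$$u_i=-\frac1{\epsilon L}\sum_lV_{ml}[U_{i-1}^l]_R+O\Big(\frac{\Delta\bar y_b+\bar y_b^2/R}{L}\Big).$$
The remainder in Lemma 4.4 is at most $\bar y_b^2/L^2$. Summing over the good blocks, we obtain, uniformly over $B\in\mathcal B(\epsilon)$,
$$S_{mj}=-\frac N{\epsilon L}(VH^m)_{mj}+O\big((c_\star+\gamma)N/L\big). \tag{4.4}$$

*Step 3: inversion.* By (4.3), the columns of $H^{-1}$ are feasible for (2.2). Hence $\|\Omega\|_{\rm col}\le2M/h$. Since $\|V\|_{\rm row}\le k\epsilon$, (4.3) and (4.4) yield
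$$|\hat V_{mj}-\bar\pi_mV_{mj}|\le\epsilon\,\big(\kappa_0/8+Cc_\star+Ck\gamma\big).$$
This is at most $\kappa_0\epsilon/4$ once $c_\star$ and $k\gamma$ are small. As $\bar\pi_m\in[1/2,1]$, the event $\mathcal E(\epsilon)$ holds. ∎

#### 4.3.2 Isolated Jumps

The next argument is used with $a=\alpha$ for Theorem 3.1 and with $a=\beta$ for Theorem 3.5. For $a\in(0,2)$ and $\delta\in(0,1/4)$, put
$$\delta_0=\delta^{6/(2-a)},\qquad\mathcal N=Nhr^{-a}.$$

Fix $m,j$. The *big jumps* of block $b$ are the jumps of $Z^j$ in windows 0 and 2 whose modulus exceeds $\delta_0r$. If there is exactly one, of size $z_b$, set
$$w_b^*=\begin{cases}\chi(z_b/r)&\text{if it lies in window 2},\\-\chi(z_b/r)&\text{if it lies in window 0}.\end{cases}$$
Otherwise set $w_b^*=0$. A superscript $\circ$ marks quantities computed after deleting the big jumps of block $b$. We call block $b$ *disturbed* if

(D1) $2\Delta y_b^j>\delta^2r$, or

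(D2) $w_b^*\ne0$ and $y_b^{\circ,m}>\delta^2r$.

**Proposition 4.7.** *There are $\delta,c_\delta,C_\delta>0$, depending only on $a$ and $M$, with the following property. Let $Q=1$, $L=r/\delta$, $h\le\delta$ and $\Omega=r^{a-1}I/(8Mh)$. Suppose that*

*(i) $\Phi_j(\rho)\le M\rho^{-a}$ on $[\delta_0r,r]$ and $\nu_j(2r\le|z|\le3r)\ge r^{-a}/M$ for all $j$;*

*(ii) $\nu$-almost every $z$ with $\|z\|_\infty>\delta_0r$ has a single nonzero coordinate;*

*(iii) $hr^{-a}\le c_\delta$ and $\mathcal N\ge C_\delta\log d$.*

*Let $\epsilon\in(\epsilon_\star,M]$. Outside an event of probability $Cd^{-2}$, $\mathcal E(\epsilon)$ holds whenever, for all $m,j$, at most $\delta^2\mathcal N$ blocks are disturbed.*

*Proof.* In this proof, constants do not depend on $\delta$ or $h$. The number of big jumps in a block is Poisson with mean at most $2hM(\delta_0r)^{-a}$. For small $c_\delta$, there is none with probability at least $1/2$, and there are two or more with probability at most $\delta^2hr^{-a}$.

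For $i\in I_{b,2}$, the variable $\eta_i^{0,\circ,j}$ is centered with variance at most $2\Delta M(\delta_0r)^{2-a}=2\Delta M\delta^6r^{2-a}$. Hence
$$\mathbb P\Big(\max_{i\in I_{b,2}}|\eta_i^{0,\circ,j}|>\delta^2r\Big)\le2M\delta^2hr^{-a}.$$

Discard the blocks in which this last event occurs, those with at least two big jumps, and the disturbed ones. By Lemma A.1 d), w.h.p. these number $O(\delta^2\mathcal N)$, and each contributes $O(1)$ to every sum below. Similarly, w.h.p. only $O(\mathcal N)$ blocks contain a big jump of modulus at least $r/2$.

*The instrument.* In a remaining block, Lemma 4.2 shows that $|Y_i^j(B)|\le2\delta^2r$ for $i\in I_{b,2}$, except at the index affected by the big jump, if there is one. At that index $Y_i^j(B)$ is within $2\delta^2r$ of $z_b$ (window 2) or of $-z_b$ (window 0). So $|w_b^j(B)-w_b^*|\le C\delta^2$, and the difference vanishes unless $|z_b|\ge r/2$. Therefore
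$$S_{mj}=\sum_bw_b^*g_b^m(B)+O(\delta^2\mathcal N).$$

*The response.* Consider a remaining block with $w_b^*\ne0$, so that $|z_b|\le4r$. Let $\iota_b=1$ if the jump lies in window 2 and $\iota_b=0$ otherwise. By (ii), for $i\in I_{b,3}$,
$$U_{i-1}=U^\circ_{i-1}+z_b(\iota_be_j+v_i),\qquad\|v_i\|_1\le2(\mathrm e^{4hM}-1)\le C\delta,$$
where we used $\|A\|_{\rm col}\le M$. Lemma 4.2 and the failure of (D2) give
$$u_i=-\delta\,\iota_b\,\frac{z_b}{r}\,\frac{V_{mj}}{\epsilon}+O(\delta^2).$$
By Lemma 4.4, uniformly over $B\in\mathcal B(\epsilon)$,
$$S_{mj}=\sum_bw_b^*g_b^m(A)-\delta\Lambda\frac{V_{mj}}\epsilon+O(\delta^2\mathcal N),\qquad\Lambda=\sum_{b:\,w_b^*\ne0}\iota_b\,\frac{z_b}r\,\chi\Big(\frac{z_b}r\Big)\sum_{i\in I_{b,3}}\pi_i^m.$$

The big jumps are independent of $g_b^m(A)$, which is symmetric, and of the weights $\pi_i^m$. By Bernstein's inequality, the first sum is w.h.p. $O(\sqrt{\mathcal N\log d})$, which is $O(\delta^2\mathcal N)$ for large $C_\delta$.

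The blocks make i.i.d. contributions to $\Lambda$, with values in $[0,4]$. By (i) and $\bar\pi_m\ge1/2$, their mean lies between $hr^{-a}/(2M)$ and $4Mhr^{-a}$. By Chernoff's bounds, w.h.p.
$$\kappa_{mj}:=\Lambda/(8M\mathcal N)\in[\kappa_0,1].$$
Inserting this into (2.1) gives $\hat V_{mj}=\kappa_{mj}V_{mj}+O(\delta\epsilon)$. It remains to choose $\delta$ small. ∎

### 4.4 Proofs of Theorems 3.1 and 3.5

*Proof of Theorem 3.1.* There are $O(\log n)$ iterations, and $\epsilon_\star$ is of order $\psi_n$. By Lemma 4.1 and a union bound, it suffices to show $\mathbb P(\mathcal E(\epsilon))\ge1-Cd^{-2}$ for each $\epsilon\in(\epsilon_\star,M]$. The Frobenius bound then follows because $\hat A-A$ is supported on the support of $A$.

Under $(\mathcal J_2)$, this is Proposition 4.6. Under $(\mathcal J_\alpha)$, use Proposition 4.7 with $a=\alpha$ and $h_0=\delta$. Here $\mathcal N\asymp c_\star^{-\alpha}\log d$, and (3.1) makes $r$ exceed any prescribed power of $k$. So (i)–(iii) hold for small $c_\star$, and we only need to count the disturbed blocks.

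Proposition 4.5 with $\rho=\delta^2r/(2\Delta)$ shows that w.h.p. at most $k^C\Delta^\alpha\mathcal N+C\log d$ blocks satisfy (D1).

For (D2), note that $y_b^\circ\le y_b^-+y_b^{+,\circ}$. By (ii), $y_b^{+,\circ}$ is independent of the big jumps and of the past. Its law is that of $y_b^+$ conditioned on the absence of big jumps, an event of probability at least $1/2$. The conditional probability of (D2) given the past is therefore at most
$$Chr^{-\alpha}\big(\mathbb 1\{y_b^{-,m}>\delta^2r/2\}+k^Cr^{-\alpha}\big).$$
By Proposition 4.5, these probabilities w.h.p. sum to at most $k^Cr^{-\alpha}\mathcal N$. Lemma A.1 d) then bounds the number of blocks satisfying (D2) by $k^Cr^{-\alpha}\mathcal N+C\log d$.

The total is at most $\delta^2\mathcal N$ if we choose first $c_\star$ small and then $C_\star$ large. ∎

*Proof of Theorem 3.5.* Here constants may also depend on $\beta$. We use Proposition 4.7 with $a=\beta$, and choose $h\asymp K^{-C_3}$ for a large constant $C_3$. We may assume $\Delta\le K^{-C_4}$ with $C_4$ much larger than $C_3$. Otherwise $\hat A=0$ satisfies the claim for large $C_\star$.

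Define $r$ by $\mathcal N=C_5\log d$, with $C_5\ge C_\delta$ large. Then $K^{-C}\le r\le1/M$, where $C$ does not depend on $C_3$. Conditions (i)–(iii) follow.

Work on the event $\sup_{t\le T}\|Z_t\|_\infty\le z_\star$. Gronwall's inequality gives $\sup_{t\le T}\|X_t\|_\infty\le Cz_\star$. Thus $y_b^j\le Ckz_\star$, and (D1) never occurs.

If $w_b^*\ne0$, the deleted jump has modulus at most $4$, so $Z^\circ$ and $X^\circ$ are also bounded by $Cz_\star$. Hence, coordinatewise,
$$\operatorname{osc}_b(X^\circ)\le Cz_\star\big(1\wedge\operatorname{osc}_b(Z^\circ)+h\big).$$
The right side is independent of the big jumps. By Lemma A.1 c) and the conditioning argument above, its coordinates have mean at most $Cz_\star\sqrt h$. By Markov's inequality, (D2) implies an event that depends only on the noise in block $b$ and has probability at most
$$Chr^{-\beta}\cdot\frac{kz_\star\sqrt h}{\delta^2r}\le\frac{\delta^2hr^{-\beta}}4$$
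for large $C_3$. By Lemma A.1 d), w.h.p. at most $\delta^2\mathcal N$ of these events occur.

Finally, $\epsilon_\star\le K^C\Delta^{1/\beta-1/2}$, and there are $O(\log n)$ iterations because $1/\Delta\le n^2$. Lemma 4.1 completes the proof. ∎

### 4.5 Proof of Theorem 3.2

Here constants depend only on the law of $Z^1$ and on $\alpha,\beta$. Split the coordinates into *sources* and *targets*. Consider $A=I+\Theta$, where $\Theta$ is nonzero only in target rows and source columns. We require that each row and column of $\Theta$ has at most $k-1$ nonzero entries and $\ell_1$-norm at most $1$.

Then $\Theta^2=0$, all eigenvalues of $A$ equal $1$, and
$$A\mathrm e^{-tA}=\mathrm e^{-t}\big(I+(1-t)\Theta\big).$$
By Lemma A.1 a) and c), $A\in\mathcal A$ for large $M$.

The law of the sources does not depend on $\Theta$. We reveal their whole paths to the statistician. For a target $m$,
$$X^m_{t_i}-\mathrm e^{-\Delta}X^m_{t_{i-1}}=-\int_{t_{i-1}}^{t_i}\mathrm e^{-(t_i-u)}(\Theta X_u)_m\,\mathrm du+\int_{t_{i-1}}^{t_i}\mathrm e^{-(t_i-u)}\,\mathrm dZ^m_u.$$
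Conditionally on the subordinator and on the other summand in $(\mathcal L)$, the last terms are independent Gaussian variables with variances at least $\mathrm e^{-2}(\varsigma_{t_i}-\varsigma_{t_{i-1}})$. Moreover,
$$\mathbb E[1/\varsigma_\Delta]=\int_0^\infty\mathbb E\,\mathrm e^{-\lambda\varsigma_\Delta}\,\mathrm d\lambda\le C\Delta^{-2/\beta}.$$
By data processing and Cauchy–Schwarz, the Kullback–Leibler divergence between $\Theta$ and $0$, given the source paths, satisfies
$$\mathrm{KL}\le C\Delta^{1-2/\beta}\int_0^T\|\Theta X_u\|_2^2\,\mathrm du. \tag{4.5}$$

*Part a).* Form $\lfloor d/2\rfloor$ disjoint source–target pairs. Independently for each pair, let the corresponding entry of $\Theta$ be $0$ or $\theta=c'(\psi_n\wedge1)$ with equal probability. For each source $j$, we claim that with probability at least $d^{-1/4}/2$,
$$\int_0^T(X_u^j)^2\,\mathrm du\le C\,(T/\log d)^{2/\alpha}\log d. \tag{4.6}$$

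For $\alpha=2$, this is Markov's inequality. For $\alpha<2$, put $\rho=C'(T/\log d)^{1/\alpha}\ge1$ with $C'$ large. With probability at least $d^{-1/4}$, the process $Z^j$ has no jump of modulus above $\rho$ in $[0,T]$. Conditionally on this, $\mathbb E(X_u^j)^2\le C\rho^{2-\alpha}$ by Lemma A.1 c). Markov's inequality again gives (4.6).

On the event (4.6), the divergence (4.5) for this pair is at most $C\theta^2\psi_n^{-2}\log d$, which is at most $\frac14\log d$ for small $c'$. The error probability of any test between two equally likely laws is at least $\frac14\mathrm e^{-\mathrm{KL}}$ (Bretagnolle–Huber, see [22]). So the Bayes error for each pair is at least $d^{-1/2}/8$.

The posterior factorizes over the pairs. Hence all entries are identified correctly with probability at most
$$(1-d^{-1/2}/8)^{\lfloor d/2\rfloor}\le1/2$$
for large $d$. An estimator with entrywise error below $\theta/2$ would identify them all, as would a correct support estimator. This proves a).

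*Part b).* Let $k'=k-1$ and $d'=\lfloor d/(2k')\rfloor\ge\sqrt d/4$. Take $k'$ groups of sources and $k'$ groups of targets, each of size $d'$. Let the $k'^2$ corresponding blocks of $\Theta$ be independent uniform permutation matrices, with independent random signs, multiplied by $\theta=c'(\psi_n\wedge k^{-1})$. Then $\Theta$ has $s'=k'^2d'\ge kd/8$ nonzero entries.

Averaging (4.5) over the signs and the sources shows that the mutual information between $\Theta$ and the data satisfies
$$\mathcal I\le C\Delta^{1-2/\beta}\theta^2s'T\le Cc'^2s'\log d.$$

Consider two values of $\Theta$ in a common open Frobenius ball of squared radius $s'\theta^2/8$. They place fewer than $s'/4$ of their nonzero entries differently. Every such ball therefore has prior mass at most
$$2^{s'}d'^{\,s'/4}\big/(d'!)^{k'^2}\le d^{-s'/4}$$
for large $d$. By the distance-based Fano inequality [10], any estimator achieves squared error below $s'\theta^2/8$ with probability at most
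$$\frac{\mathcal I+\log2}{(s'/4)\log d}.$$
This is at most $1/2$ for small $c'$ and large $d$. ∎

## 5 Conclusion and Outlook

In the models studied here, the Gaussian rate is the worst case. Pure jump noise improves the dependence on the sampling step, and heavy tails improve the dependence on the horizon. Both gains persist in dimensions exponential in $T$, and they are attained in polynomial time.

Several questions remain open. We have not optimized the powers of $k$ in (3.1). For $\alpha<2$, we have not treated simultaneous large jumps, and our Frobenius bound is not claimed to be sharp. Theorem 3.5 covers explosive and oscillating drifts, but it does not give their optimal rate as $T\to\infty$. Finally, the tuning uses $\alpha$, $M$ and $k$, and a fully data-driven version would be useful in practice.

## A Auxiliary Results

**Lemma A.1.**

*a) If $\lambda_v>0$ and $\sum_v\lambda_v\le1$, then $\omega(\sum_vx_v)\le\sum_v\omega(x_v/\lambda_v)$. Consequently, for $q=\alpha/(1+\alpha)$ and arbitrarily dependent random variables,*
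$$\Big\|\sum_v\xi_v\Big\|_{(\alpha)}^q\le\sum_v\|\xi_v\|_{(\alpha)}^q.$$

*b) For $q\in(0,1]$, the functional $\langle P\rangle_q=\max_m\sum_l|P_{ml}|^q$ is subadditive and submultiplicative. If $(\mathcal A_0)$ holds and $k(tM)^q\le1/2$, then $\langle t|A|\mathrm e^{t|A|}\rangle_q\le1$ and $\langle\mathrm e^{t|A|}\rangle_q\le2$. In particular, the matrix $P$ of Section 4.1 satisfies $\langle P\rangle_q\le k^C$ when $k(\Delta M)^q\le1/2$.*

*c) Assume $(\mathcal Z)$. After the jumps of modulus above $\rho\ge1$ are deleted, $Z_1^j$ has variance and squared mean at most $C\rho^{2-\alpha}$. Moreover,*
$$\Big\|\sup_{t\le1}|Z_t^j|\Big\|_{(\alpha)}\le C,\qquad\mathbb E\Big[1\wedge\sup_{t\le u}|Z^j_t|\Big]\le C\sqrt u\quad\text{for }u\le1.$$
*The difference $\tilde Z^j$ of two independent copies of $Z^j$ satisfies, for all $\rho>0$,*
$$\mathbb E\,\omega\Big(\sup_{t\le\Delta}|\tilde Z_t^j|/\rho\Big)\le8\Delta\Phi_j(\rho).$$

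*d) If $J_b\in[0,1]$ is adapted to a filtration $(\mathcal F_b)$, then with probability at least $1-\mathrm e^{-x}$,*
$$\sum_bJ_b\le2\sum_b\mathbb E[J_b\mid\mathcal F_{b-1}]+x.$$

*Proof.* a) Some $v$ satisfies $|x_v|\ge\lambda_v|\sum_{v'}x_{v'}|$, which gives the first claim. Hence $\|\sum_v\xi_v\|_{(\alpha)}^\alpha\le\sum_v\lambda_v^{-\alpha}\|\xi_v\|_{(\alpha)}^\alpha$. Take $\lambda_v$ proportional to $\|\xi_v\|_{(\alpha)}^q$.

b) Use $|x+y|^q\le|x|^q+|y|^q$, the bound $\langle A\rangle_q\le kM^q$ and the exponential series.

c) The variance is at most $\rho^2\Phi_j(\rho)$. The mean is $\mu_j+\int_{1<|z|\le\rho}z\,\nu_j(\mathrm dz)$, and Cauchy–Schwarz bounds the square of the integral by $\Phi_j(1)\rho^2\Phi_j(\rho)$. For the remaining bounds, separate the event that a jump exceeds $\rho$ (with $\rho=1$ for the bound involving $u$), and apply Doob's inequality to the truncated process. The symmetrized process has no drift.

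d) The process $\exp\big(\sum_{b'\le b}(J_{b'}-(\mathrm e-1)\mathbb E[J_{b'}\mid\mathcal F_{b'-1}])\big)$ is a supermartingale. ∎
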